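\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\theoremstyle{definition}
\newtheorem{rem}[theo]{{\it Remark}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sbar}{\overline{\Sigma_E}}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\Col}{\mathcal{C}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{\emph{#1}}\ }

\title{Coulomb semiclassical measures without the Fock map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lohr recently showed that the semiclassical measures of eigenfunctions of the attractive Coulomb operator at an energy $E<0$ are exactly the probability measures on the energy surface that are invariant under Moser's regularized Kepler flow. We give a short proof of both implications, in every dimension $d\geq3$, that uses neither the Fock map nor microlocal analysis on the sphere. The virial theorem shows that no mass is lost. Invariance through collisions follows from invariance away from them, because a regularized orbit is periodic and collides at most once per period. For the converse, we observe that the explicit elliptic states of Lena, Delande and Gay satisfy first-order equations whose symbols cut out a single Kepler orbit. The convergence holds for every test symbol in $S(1)$.
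\end{abstract}

\maketitle

\section{Introduction}

This article concerns the bound states of the attractive Coulomb operator
\[
\Hh_\hbar\coloneqq-\frac{\hbar^2}{2}\Delta-\frac1{|x|},\qquad \hbar>0,\quad d\geq3,
\]
which is self-adjoint on $L^2(\R^d)$ with domain $H^2(\R^d)$. Its symbol is the Kepler Hamiltonian $H(x,\xi)\coloneqq\frac12|\xi|^2-|x|^{-1}$. Throughout, we fix $E<0$ and write $p_0\coloneqq\sqrt{-2E}$ and $\hat x\coloneqq x/|x|$. The energy surface
\begin{equation}\label{eq:surface}
\Sigma_E\coloneqq\{x\neq0,\ H(x,\xi)=E\}=\Big\{(x,\xi):|x|=\frac{2}{|\xi|^2+p_0^2}\Big\}
\end{equation}
is a smooth, closed, noncompact hypersurface in $T^*\R^d$, parametrized by $(\hat x,\xi)\in\mathbb S^{d-1}\times\R^d$.

Kepler orbits in $\Sigma_E$ with $x\wedge\xi\neq0$ project to ellipses and have period $T\coloneqq2\pi/p_0^3$. The others reach $x=0$, $\xi=\infty$ in finite time. Moser \cite{M70} embedded $\Sigma_E$ in a compact manifold $\Sbar$ carrying a complete flow $\Phi^t$, under which these collision orbits bounce back from the origin; see \S\ref{subsec:moser}. We regard measures on $\Sigma_E$ as measures on $\Sbar$, and \emph{invariant} always means invariant under $\Phi^t$.

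A \emph{sequence of eigenfunctions of energy $E$} is a sequence $\Psi_j\in H^2(\R^d)$ with
\[
\Hh_{\hbar_j}\Psi_j=E_j\Psi_j,\qquad\|\Psi_j\|_{L^2}=1,\qquad\hbar_j\to0,\qquad E_j\to E.
\]
It has \emph{semiclassical measure} $\mu$, a nonnegative Radon measure on $T^*\R^d$, if
\begin{equation}\label{eq:conv}
\langle\Op_{\hbar_j}(a)\Psi_j,\Psi_j\rangle\longrightarrow\int a\,d\mu
\end{equation}
for all $a\in C_c^\infty(T^*\R^d)$. Here $\Op_\hbar$ is the Weyl quantization.

\subsection{Statement of Results}
We give new proofs of the two main theorems of Lohr \cite[Theorems 1.1 and 1.4]{L26}.

\begin{theo}\label{theo:1}
A measure $\mu$ is the semiclassical measure of a sequence of eigenfunctions of energy $E$ if and only if it is an invariant probability measure supported on $\Sigma_E$.
\end{theo}

The second theorem allows test symbols that see the collisions. Let $S(1)$ be the class of smooth functions on $T^*\R^d$ that are bounded together with all their derivatives. Let $S_{\Sbar}$ consist of those $a\in S(1)$ whose restriction to $\Sigma_E$ extends to a function $a^{\mathrm{ext}}\in C^\infty(\Sbar)$.

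\begin{theo}\label{theo:2}
Let $\mu$ be a nonnegative Radon measure on $\Sbar$. There is a sequence of eigenfunctions of energy $E$ with
\begin{equation}\label{eq:conv2}
\langle\Op_{\hbar_j}(a)\Psi_j,\Psi_j\rangle\longrightarrow\int_{\Sbar}a^{\mathrm{ext}}\,d\mu\qquad\text{for all }a\in S_{\Sbar}
\end{equation}
if and only if $\mu$ is an invariant probability measure.
\end{theo}

\begin{rem}
The proof gives somewhat more. For a sequence of eigenfunctions with semiclassical measure $\mu$, the convergence \eqref{eq:conv} holds for \emph{all} $a\in S(1)$, with no condition at the collisions. Also, every invariant measure is attained with eigenvalue exactly $E$ along the full sequence
\begin{equation}\label{eq:hN}
\hbar_N\coloneqq\frac{1}{p_0\,(N+\frac{d-1}2)},\qquad N\to\infty.
\end{equation}
\end{rem}

The proof in \cite{L26} carries the problem to $\mathbb S^d$ by Fock's unitary map \cite{F35}. The conjugated observables must then be extended across the north pole, which for Theorem \ref{theo:2} uses an eigenfunction concentration bound. The Jakobson--Zelditch classification on the sphere \cite{JZ99} is applied next, and a disintegration argument undoes Moser's change of time. We replace all of this by three observations.
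\begin{itemize}
\item By the virial theorem, the kinetic and potential energies are separately bounded. Hence no mass reaches $x=0$ or $\xi=\infty$.
\item A regularized orbit is a circle containing at most one collision. Any two of its other points are joined by a collision-free arc, in one direction or the other. So the usual invariance away from $x=0$ already implies invariance under $\Phi^t$ (Lemma \ref{lem:inv}).
\item There are eigenfunctions of the form $e^{-|y|}f(|y|-\theta\cdot y)$, with $y=p_0x/\hbar$ and $\theta\in\mathbb C^d$. Whatever $f$ is, such a function solves a first-order system, and the symbol of that system vanishes on just one orbit in $\Sigma_E$ (Lemma \ref{lem:ellipse}). No asymptotics of $f$ are needed, nor its normalization.
\end{itemize}
Apart from the definition of Moser's flow and the classical form of Kepler ellipses, we import only the basic semiclassical calculus on $\R^d$. We do not use the list of eigenvalues of $\Hh_\hbar$ or their multiplicities.

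Several ingredients come from earlier work. For $d=3$, the eigenfunctions just mentioned are the atomic elliptic states, whose closed form is due to Lena, Delande and Gay \cite{LDG91}. Durran, Neate and Truman \cite[\S2]{DNT08} wrote down their logarithmic gradient and studied its limit through ratios of Laguerre polynomials. We start from the same gradient formula and eliminate the polynomial instead. Concentration of hydrogen eigenfunctions on ellipses was proved by Thomas and Villegas-Blas \cite{TV97}, in position and in momentum separately. Lohr \cite{L25} proved it in phase space, using the Fock map, and deduced the `if' half of Theorem \ref{theo:1} for $d=3$. The passage from single orbits to all invariant measures is the superposition and density argument of \cite{JZ99}, also used in \cite{L25}; we include its proof. The scaling proof of the virial theorem goes back to Weidmann \cite{W67}, and the criterion we use for conservation of mass is standard \cite{GMMP97}.

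For the time-dependent equation, propagation through collisions was studied by G\'erard and Knauf \cite{GK91} and by Keraani \cite{K05}, while a priori estimates keep Wigner measures off repulsive Coulomb singularities in \cite{AFG10}. Our treatment of collisions depends on stationarity and periodicity, and says nothing about time-dependent problems.

\subsection{Background: The Moser Flow}\label{subsec:moser}
Identify $S^*\mathbb S^d$ with the set of orthonormal pairs $(u,\eta)$ in $\R^{d+1}$, and let $\Col\subset S^*\mathbb S^d$ be the fiber over the north pole $(0,\dots,0,1)$. Moser's theorem \cite{M70} says that
\[
(x,\xi)\longmapsto(u,\eta),\qquad u=\big(p_0|x|\xi,\ 1-p_0^2|x|\big),\quad\eta=\big((x\cdot\xi)\xi-\hat x,\ -p_0\,x\cdot\xi\big),
\]
is a diffeomorphism of $\Sigma_E$ onto $S^*\mathbb S^d\setminus\Col$. It takes Kepler trajectories to geodesics, with time $t$ and arc length $s$ related by $dt/ds=p_0^{-3}(1-u_{d+1})$.

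By definition, $\Sbar=\Sigma_E\sqcup\Col$ is identified with $S^*\mathbb S^d$ through this map, and $\Phi^t$ is the geodesic flow run with the clock $t$. (This is the flow denoted $\overline{\Xi_H^t}$ in \cite{L26}.) Along a great circle, $1-u_{d+1}$ is nonnegative, has mean $1$, and vanishes at most once per revolution. So $t$ is a strictly increasing function of $s$, depends continuously on the initial point, and gains $T$ in each revolution. This gives the only three properties that we need:
\begin{itemize}
\item[(M1)] $\Phi^t(z)$ is jointly continuous in $(t,z)$, and $\Phi^T=\mathrm{id}$.
\item[(M2)] On trajectory segments contained in $\Sigma_E$, $\Phi^t$ is the Hamiltonian flow of $H$.
\item[(M3)] The sets $\Phi^t(\Col)$, $0\leq t<T$, are pairwise disjoint.
\end{itemize}

\begin{lem}\label{lem:inv}
Let $\mu$ be a probability measure on $\Sigma_E$ such that $\int\{H,a\}\,d\mu=0$ for all $a\in C_c^\infty(T^*(\R^d\setminus\{0\}))$. Then $\mu$ is invariant.
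\end{lem}

\begin{proof}
The vector field $X=\{H,\cdot\}$ is tangent to $\Sigma_E$, and every $a\in C_c^\infty(\Sigma_E)$ extends to a test function as in the statement. Hence $\int Xa\,d\mu=0$ for all $a\in C_c^\infty(\Sigma_E)$.

For $\tau\in\R$, let $U_\tau\subset\Sigma_E$ be the complement in $\Sbar$ of the compact set $\bigcup_t\Phi^t(\Col)$, where $t$ runs over the closed interval between $0$ and $\tau$. Let $a\in C_c^\infty(U_\tau)$. For $t$ in that interval, (M2) shows that the functions $a\circ\Phi^t$ form a smooth family, supported in a fixed compact subset of $\Sigma_E$, and that
\[
\frac{d}{dt}\int a\circ\Phi^t\,d\mu=\int X(a\circ\Phi^t)\,d\mu=0.
\]
Therefore $\Phi^\tau_*\mu=\mu$ on $U_\tau$.

Now let $0<\tau<T$. Since $\Phi^\tau=\Phi^{\tau-T}$, the probability measures $\Phi^\tau_*\mu$ and $\mu$ agree on $U_\tau\cup U_{\tau-T}$. By (M1) and (M3), the complement of this union is
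\[
\bigcup_{0\leq t\leq\tau}\Phi^t(\Col)\ \cap\bigcup_{\tau\leq t\leq T}\Phi^t(\Col)=\Col\cup\Phi^\tau(\Col).
\]
We have $\mu(\Col)=0$, and (M3) gives $\mu(\Phi^\tau(\Col))=0$ for all but countably many $\tau$. For such $\tau$ the two probability measures agree on a set of $\mu$-measure one, so they are equal. By (M1), $\Phi^\tau_*\mu=\mu$ for every $\tau\in\R$.
\end{proof}

Let $\gamma(z)$ be the orbit of $z\in\Sbar$, and define the probability measure $\delta_{\gamma(z)}$ by
\[
\int a\,d\delta_{\gamma(z)}\coloneqq\frac1T\int_0^Ta(\Phi^t(z))\,dt,\qquad a\in C(\Sbar).
\]
The right side is continuous in $z$ by (M1). For every invariant probability measure $\mu$, Fubini's theorem gives
\begin{equation}\label{eq:average}
\int a\,d\mu=\int\Big(\int a\,d\delta_{\gamma(z)}\Big)d\mu(z).
\end{equation}
In particular, $\delta_\gamma$ is the only invariant probability measure supported on $\gamma$.

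Call an orbit \emph{generic} if it is neither circular nor a collision orbit. The circular orbits lie in $\{|\xi|=p_0\}$ and the collision orbits lie in $\{\hat x\wedge\xi=0\}$. So by \eqref{eq:surface}, the union of the generic orbits is dense in $\Sigma_E$, and hence in $\Sbar$.

\subsection{Background: Semiclassical Calculus and the Virial Theorem}
We use the following facts from \cite[Chapters 4 and 5]{Z12}. For $a,b\in S(1)$, the operator $\Op_\hbar(a)$ is bounded on $L^2$ uniformly in $\hbar\leq1$, its adjoint is $\Op_\hbar(\bar a)$, and in operator norm
\begin{equation}\label{eq:calc}
\Op_\hbar(a)\Op_\hbar(b)=\Op_\hbar(ab)+O(\hbar),\qquad\tfrac i\hbar[\Op_\hbar(a),\Op_\hbar(b)]=\Op_\hbar(\{a,b\})+O(\hbar).
\end{equation}
These formulas also hold if one symbol is Schwartz and the other is a polynomial in $\xi$ with coefficients in $C_c^\infty(\R^d)$. Every $L^2$-normalized sequence has a subsequence with a semiclassical measure, and this measure is finite.

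The next lemma is the usual support and invariance statement \cite[Theorems 5.3 and 5.4]{Z12}, localized away from the origin.

\begin{lem}\label{lem:local}
Let $\Psi_j$ be a sequence of eigenfunctions of energy $E$ with semiclassical measure $\mu$.
\begin{itemize}
\item[(i)] Let $Q=\sum_{|\alpha|\leq2}q_\alpha(x)(\hbar D)^\alpha$ with $q_\alpha\in C^\infty(\R^d\setminus\{0\})$, and let $q\coloneqq\sum q_\alpha(x)\xi^\alpha$. If $Q\Psi_j\to0$ in $L^2$, then $q=0$ on $\supp\mu\cap\{x\neq0\}$.
\item[(ii)] $\int\{H,a\}\,d\mu=0$ for all $a\in C_c^\infty(T^*(\R^d\setminus\{0\}))$.
\end{itemize}
\end{lem}

\begin{proof}
Given $a\in C_c^\infty(T^*(\R^d\setminus\{0\}))$, choose $\chi\in C_c^\infty(\R^d\setminus\{0\})$ equal to $1$ near the $x$-projection of $\supp a$, and put $A\coloneqq\chi\Op_\hbar(a)\chi$. The operators $AQ$ and $[\Hh_\hbar,A]$ involve the coefficients of $Q$ and $\Hh_\hbar$ only near $\supp\chi$. We may therefore cut these coefficients off and apply \eqref{eq:calc}, which gives
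\[
AQ=\Op_\hbar(aq)+O(\hbar),\qquad\tfrac i\hbar[\Hh_\hbar,A]=\Op_\hbar(\{H,a\})+O(\hbar).
\]
Since $\langle AQ\Psi_j,\Psi_j\rangle\to0$, we get $\int aq\,d\mu=0$ for all such $a$, which is (i). Since $\langle[\Hh_{\hbar_j},A]\Psi_j,\Psi_j\rangle=0$, we get (ii).
\end{proof}

\begin{lem}[Virial theorem]\label{lem:virial}
If $\Psi\in H^2(\R^d)$, $\|\Psi\|=1$ and $\Hh_\hbar\Psi=E'\Psi$, then
\[
\|\hbar\nabla\Psi\|^2=\int\frac{|\Psi|^2}{|x|}\,dx=-2E'.
\]
\end{lem}

\begin{proof}
The function $\Psi_\lambda(x)\coloneqq\Psi(\lambda x)$ satisfies $-\frac{\hbar^2}2\Delta\Psi_\lambda=(\lambda^2E'+\lambda|x|^{-1})\Psi_\lambda$. So the identity $\langle\Delta\Psi_\lambda,\Psi\rangle=\langle\Psi_\lambda,\Delta\Psi\rangle$ reads
\[
(\lambda^2-1)E'\langle\Psi_\lambda,\Psi\rangle+(\lambda-1)\langle\Psi_\lambda,|x|^{-1}\Psi\rangle=0.
\]
Divide by $\lambda-1$ and let $\lambda\to1$. Since $\Psi_\lambda\to\Psi$ in $L^2$ and $|x|^{-1}\Psi\in L^2$ by Hardy's inequality, we obtain $\langle\Psi,|x|^{-1}\Psi\rangle=-2E'$. The other equality follows from $\langle\Hh_\hbar\Psi,\Psi\rangle=E'$.
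\end{proof}

\section{Proofs of Theorems \ref{theo:1} and \ref{theo:2}}

\subsection{Proof of Theorem \ref{theo:1}}
Let $\Psi_j$ be a sequence of eigenfunctions of energy $E$ with semiclassical measure $\mu$. Steps 1 and 2 prove the `only if' statement.

\step{Step 1: No mass is lost.}
We show that \eqref{eq:conv} holds for all $a\in S(1)$. Take $\chi\in C_c^\infty(\R^d;[0,1])$ equal to $1$ on the unit ball, and set $\chi_R\coloneqq\chi(\cdot/R)$ for $R>1/|E|$. By Plancherel's theorem and Lemma \ref{lem:virial},
\[
\|(1-\chi_R(\hbar_jD))\Psi_j\|\leq R^{-1}\|\hbar_j\nabla\Psi_j\|\leq C/R.
\]
Pairing the eigenvalue equation with $(1-\chi_R(x))\Psi_j$ and using Lemma \ref{lem:virial} again,
\[
\int(1-\chi_R)\Big(\tfrac12|\hbar_j\nabla\Psi_j|^2+\big(|E_j|-|x|^{-1}\big)|\Psi_j|^2\Big)dx=\frac{\hbar_j^2}2\int\overline{\Psi_j}\,\nabla\chi_R\cdot\nabla\Psi_j\,dx=O(\hbar_j).
\]
On $\supp(1-\chi_R)$ we have $|E_j|-|x|^{-1}\geq|E_j|-R^{-1}$, which has a positive limit. Thus $\|(1-\chi_R(x))\Psi_j\|\to0$, and together the two estimates give
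\[
\limsup_{j\to\infty}\|\Psi_j-\chi_R(x)\chi_R(\hbar_jD)\Psi_j\|\leq C/R.
\]
For $a\in S(1)$, the symbol $a_R\coloneqq a\,\chi_R(x)\chi_R(\xi)$ is compactly supported. So \eqref{eq:calc} yields
\[
\limsup_{j\to\infty}\Big|\langle\Op_{\hbar_j}(a)\Psi_j,\Psi_j\rangle-\int a_R\,d\mu\Big|\leq C_a/R.
\]
Letting $R\to\infty$ proves the claim, by dominated convergence. The case $a=1$ shows that $\mu$ is a probability measure.

\step{Step 2: Support and invariance.}
Apply Step 1 to $a=(|x|^2+\kappa^2)^{-1/2}\in S(1)$, where $\kappa>0$. Lemma \ref{lem:virial} gives
\[
\kappa^{-1}\mu(\{x=0\})\leq\int a\,d\mu\leq-2E,
\]
and letting $\kappa\to0$ shows that $\mu(\{x=0\})=0$. By Lemma \ref{lem:local}(i) with $Q=\Hh_\hbar-E$, the measure $\mu$ is then supported on the closed set $\Sigma_E$. By Lemmas \ref{lem:local}(ii) and \ref{lem:inv}, it is invariant.

\medskip
We turn to the `if' statement. Call a measure \emph{attainable} if it is the semiclassical measure of normalized functions $\Psi_N$, defined for all large $N$, with $\Hh_{\hbar_N}\Psi_N=E\Psi_N$ and $\hbar_N$ as in \eqref{eq:hN}. Lemma \ref{lem:ellipse} below, whose proof relies on Steps 1 and 2 but not on what follows, shows that $\delta_\gamma$ is attainable for every generic orbit $\gamma$. Write $\Psi_N^\gamma$ for the corresponding eigenfunctions.

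\step{Step 3: Finite convex combinations.}
Let $\gamma\neq\gamma'$ be generic orbits. They are disjoint compact sets, so there is a real $b\in C_c^\infty(T^*\R^d)$ equal to $1$ on $\gamma$ and to $0$ on $\gamma'$. For $a\in S(1)$,
\[
\big|\langle\Op_{\hbar_N}(a)\Psi_N^\gamma,\Psi_N^{\gamma'}\rangle\big|\leq\big\|\Op_{\hbar_N}(a(1-b))\Psi_N^\gamma\big\|+\big\|\Op_{\hbar_N}(\bar ab)\Psi_N^{\gamma'}\big\|.
\]
By \eqref{eq:calc} and Step 1, the squares of the two norms tend to $\int|a(1-b)|^2d\delta_\gamma=0$ and $\int|ab|^2d\delta_{\gamma'}=0$.

Now take distinct generic orbits $\gamma_1,\dots,\gamma_m$ and weights $c_k\geq0$ with $\sum c_k=1$. Since the cross terms vanish in the limit, the eigenfunctions $\sum\sqrt{c_k}\,\Psi_N^{\gamma_k}$ satisfy \eqref{eq:conv} with the measure $\sum c_k\delta_{\gamma_k}$, for all $a\in S(1)$. Their norms tend to $1$, by the case $a=1$. Hence $\sum c_k\delta_{\gamma_k}$ is attainable.

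\step{Step 4: All invariant measures.}
Let $\mu$ be an invariant probability measure on $\Sigma_E$. By density, $\mu$ is the weak limit on $\Sbar$ of finitely supported probability measures $\sigma_m$ whose atoms lie on generic orbits. The measures $\mu_m\coloneqq\int\delta_{\gamma(z)}\,d\sigma_m(z)$ are attainable by Step 3, say by $\Psi_N^{(m)}$. By \eqref{eq:average} and the continuity of its inner integral, $\mu_m\to\mu$ weakly on $\Sbar$. In particular, $\int a\,d\mu_m\to\int a\,d\mu$ for $a\in C_c^\infty(T^*\R^d)$, because $a|_{\Sigma_E}$ has compact support and so extends by zero to $\Sbar$.

Choose $a_1,a_2,\ldots\in C_c^\infty(T^*\R^d)$ dense in $C_0(T^*\R^d)$, and $N_1<N_2<\cdots$ such that
\[
\Big|\langle\Op_{\hbar_N}(a_k)\Psi_N^{(m)},\Psi_N^{(m)}\rangle-\int a_k\,d\mu_m\Big|\leq\frac1m\qquad\text{for }k\leq m,\ N\geq N_m.
\]
Put $\Psi_N\coloneqq\Psi_N^{(m)}$ for $N_m\leq N<N_{m+1}$. The semiclassical measure of any subsequence is finite and agrees with $\mu$ on every $a_k$, so it equals $\mu$. Hence the whole sequence has semiclassical measure $\mu$. \qed

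\subsection{Proof of Theorem \ref{theo:2}}
Suppose that \eqref{eq:conv2} holds. Since $C_c^\infty(T^*\R^d)\subset S_{\Sbar}$, the restriction $\mu|_{\Sigma_E}$ is the semiclassical measure of $\Psi_j$. By Theorem \ref{theo:1}, it is an invariant probability measure. Taking $a=1$ in \eqref{eq:conv2} gives $\mu(\Sbar)=1$, so $\mu=\mu|_{\Sigma_E}$.

Conversely, let $\mu$ be an invariant probability measure on $\Sbar$. The infinitely many disjoint sets in (M3) all have measure $\mu(\Col)$, so $\mu(\Col)=0$. By Theorem \ref{theo:1}, $\mu$ is the semiclassical measure of a sequence of eigenfunctions of energy $E$. By Step 1, \eqref{eq:conv} holds for every $a\in S(1)$, and this includes \eqref{eq:conv2}. \qed

\section{Concentrating eigenfunctions on a Kepler ellipse}\label{sec:ellipse}

It remains to construct the eigenfunctions $\Psi_N^\gamma$. Let $\gamma$ be a generic orbit, of eccentricity $\varepsilon\in(0,1)$, and put $\ell\coloneqq\sqrt{1-\varepsilon^2}$. By Kepler's first law and Hamilton's circular hodograph \cite{H47}, there is an orthonormal basis $e_1,\dots,e_d$ of $\R^d$ in which $\gamma$ is the curve
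\begin{equation}\label{eq:ellipse}
x=\frac{\ell^2\,(\cos\phi\;e_1+\sin\phi\;e_2)}{p_0^2\,(1+\varepsilon\cos\phi)},\qquad\xi=\frac{p_0}{\ell}\big(-\sin\phi\;e_1+(\varepsilon+\cos\phi)\,e_2\big),\qquad\phi\in\R/2\pi\mathbb Z.
\end{equation}
We use coordinates in this basis. On $\mathbb C^d$ the dot product is bilinear, and $v\wedge w$ denotes the matrix $(v_kw_l-v_lw_k)_{k,l}$. Set
\[
\theta\coloneqq\frac{e_1+i\ell e_2}{\varepsilon},\qquad\text{so that}\quad\theta\cdot\theta=1.
\]
Let $f$ be the polynomial of degree $N$ with $f(0)=1$ that solves Laguerre's equation
\begin{equation}\label{eq:laguerre}
\rho f''+\big(\tfrac{d-1}2-\rho\big)f'+Nf=0.
\end{equation}
Its coefficients are given by $(k+1)(k+\frac{d-1}2)f_{k+1}=(k-N)f_k$. Define
\begin{equation}\label{eq:state}
\psi(y)\coloneqq e^{-|y|}f(|y|-\theta\cdot y),\qquad\Psi_N^\gamma(x)\coloneqq C_N\,\psi(p_0x/\hbar_N),
\end{equation}
where $C_N>0$ normalizes $\Psi_N^\gamma$ in $L^2$. For $d=3$ this is the formula of \cite{LDG91}.

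\begin{lem}\label{lem:ellipse}
The functions $\Psi_N^\gamma$ satisfy $\Hh_{\hbar_N}\Psi_N^\gamma=E\Psi_N^\gamma$ and have semiclassical measure $\delta_\gamma$.
\end{lem}

\begin{proof}
The function $\psi$ is Lipschitz and $\psi(0)=1$. Its second derivatives are $O(|y|^{-1})$ near $0$, and it decays exponentially together with its derivatives. As $d\geq3$, it is a nonzero element of $H^2(\R^d)$.

\step{Step 1: The eigenvalue equation.}
Write $r\coloneqq|y|$ and $\rho\coloneqq r-\theta\cdot y$. Using $\theta\cdot\theta=1$, we find
\[
\nabla\rho=\hat y-\theta,\qquad\nabla\rho\cdot\nabla\rho=\frac{2\rho}r,\qquad\hat y\cdot\nabla\rho=\frac\rho r,\qquad\Delta\rho=\frac{d-1}r.
\]
Together with $\Delta e^{-r}=(1-\frac{d-1}r)e^{-r}$ and \eqref{eq:laguerre}, these give
\[
\Delta\psi-\psi=\frac{2e^{-r}}r\Big(\rho f''+\big(\tfrac{d-1}2-\rho\big)f'-\tfrac{d-1}2f\Big)=-\frac{2(N+\frac{d-1}2)}{r}\,\psi.
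\]
Substituting $y=p_0x/\hbar_N$ and using \eqref{eq:hN}, we obtain $-\frac{\hbar_N^2}2\Delta\Psi_N^\gamma=(E+|x|^{-1})\Psi_N^\gamma$.

\step{Step 2: The first-order equations.}
The vector $(\hat y+\nabla)\psi=e^{-r}f'(\rho)\,(\hat y-\theta)$ is a scalar multiple of $\hat y-\theta$. Hence
\begin{equation}\label{eq:first}
(\hat x-\theta)\wedge\big(\hat x+p_0^{-1}\hbar_N\nabla\big)\Psi_N^\gamma=0\qquad\text{on }\R^d\setminus\{0\}.
\end{equation}
Let $\mu$ be the semiclassical measure of a subsequence. By the `only if' part of Theorem \ref{theo:1}, it is an invariant probability measure supported on $\Sigma_E$. Apply Lemma \ref{lem:local}(i) to each entry of \eqref{eq:first}. With $v\coloneqq\xi/p_0$, we get
\begin{equation}\label{eq:symbol}
(\hat x-\theta)\wedge(\hat x+iv)=0\qquad\text{on }\supp\mu.
\end{equation}

\step{Step 3: Solving the symbol equations.}
After multiplication by $\varepsilon$, the real and imaginary parts of \eqref{eq:symbol} are
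\[
e_1\wedge\hat x=\ell\,e_2\wedge v,\qquad(\varepsilon\hat x-e_1)\wedge v=\ell\,e_2\wedge\hat x.
\]
For $k\geq3$, the $(1,k)$ and $(2,k)$ entries of the first equation give $\hat x_k=v_k=0$. So $\hat x=\cos\phi\;e_1+\sin\phi\;e_2$ for some $\phi$, and the $(1,2)$ entry gives $\ell v_1=-\sin\phi$. The $(1,2)$ entry of the second equation is $(\varepsilon\cos\phi-1)v_2-\varepsilon v_1\sin\phi=-\ell\cos\phi$. Multiplying by $\ell$ and rearranging,
\[
(1-\varepsilon\cos\phi)\,\ell v_2=\varepsilon\sin^2\phi+\ell^2\cos\phi=(1-\varepsilon\cos\phi)(\varepsilon+\cos\phi).
\]
Since $\varepsilon<1$, it follows that $\ell v_2=\varepsilon+\cos\phi$. Finally, \eqref{eq:surface} gives
\[
|x|=\frac2{p_0^2\,(1+|v|^2)}=\frac{\ell^2}{p_0^2\,(1+\varepsilon\cos\phi)}.
\]
These are exactly the equations \eqref{eq:ellipse}, so $\supp\mu\subset\gamma$. By \eqref{eq:average}, $\mu=\delta_\gamma$. Since this holds for every subsequence that has a semiclassical measure, the full sequence has semiclassical measure $\delta_\gamma$.
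\end{proof}

\end{document}
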